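\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Euler equations in endpoint Sobolev spaces]{Endpoint Sobolev regularity for the incompressible Euler equations: generic loss, and global propagation without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danchin and Jeong proved that axisymmetric Euler flows without swirl propagate the $W^{3,1}(\R^3)$ regularity of the vorticity, and asked what happens for general data. We show that this regularity is generically lost. For a dense $G_\delta$ set of data, even among axisymmetric ones, the vorticity fails to be $W^{3,1}$ on every open set, at every nonzero time of the lifespan. Loss at all nonzero times also holds for vorticities in $W^{k,1}(\R^d)$ and for velocities in $W^{k+1,1}(\R^d)$, whenever $k\ge d\ge3$. For axisymmetric flows without swirl, we prove well-posedness with vorticity in $W^{k,1}(\R^d)$ for all $k\ge d\ge3$, globally in time if $d\le6$.
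\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the incompressible Euler equations in $\R^d$, $d\ge3$:
\begin{equation}\label{eq:euler}
\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \dv u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
The vorticity is the skew-symmetric matrix $\Omega=Du-(Du)^T$, where $(Du)_{ij}=\partial_ju_i$, and the Biot--Savart law reads $u=\Delta^{-1}\dv\Omega$. If $d=3$, then $\Omega h=\omega\times h$, where $\omega=\nabla\times u$ solves
\begin{equation}\label{eq:V3}
\partial_t\omega+u\cdot\nabla\omega=\omega\cdot\nabla u .
\end{equation}
We write $X_t$ for the flow of $u$, and $D_t=\partial_t+u\cdot\nabla$.

\subsection{Local and global well-posedness}

All our solutions lie in the critical Besov space $\cB:=B^{d/2+1}_{2,1}(\R^d)$, which embeds in $L^2$ and in the space of $C^1$ functions with bounded gradient. We use the following facts, taken from \cite[Chapter 7]{BCD} and, for continuous dependence, from \cite{GLY}.

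\smallskip\noindent\textbf{(WP)} \emph{Each divergence-free $u_0\in\cB$ generates a unique solution $u\in C(I(u_0);\cB)$ on a maximal open interval $I(u_0)\ni0$. If an endpoint of $I(u_0)$ is finite, then $\|\nabla u\|_{L^\infty}$ is not integrable up to it. If $u_0^n\to u_0$ in $\cB$ and $J\subset I(u_0)$ is compact, then $J\subset I(u^n_0)$ for large $n$, and $u^n\to u$ in $C(J;\cB)$. If $u_0\in H^\infty$, then $u\in C(I(u_0);H^\infty)$.}

\smallskip
Data and solutions in $H^\infty$ will be called \emph{smooth}. Write $x=(x',z)\in\R^{d-1}\times\R$ and $r=|x'|$. A field is \emph{axisymmetric} if it commutes with the rotations of $x'$, and \emph{axisymmetric without swirl} if it commutes with all of $O(d-1)$. The two notions differ only when $d=3$. In that dimension, global existence without swirl goes back to \cite{UY} and was extended to critical spaces in \cite{D,AHK}. Shao, Wei and Zhang \cite{SWZ} obtained global regularity for $4\le d\le6$; see also \cite{LJ} and Miller's work \cite{M} for $d=4$.

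\subsection{Ill-posedness in critical Sobolev spaces}

For $1<p<\infty$ and $d=2,3$, Bourgain and Li \cite{BL1,BL2} showed that the vorticity may leave $W^{d/p,p}(\R^d)$ instantly; see also \cite{EJ}. The cause is an unbounded velocity gradient. In $L^\infty$ there is a different cause, exploited by Elgindi and Masmoudi \cite{EM}: the linearized equation contains an unbounded singular integral.

\subsection{The endpoint space \texorpdfstring{$W^{d,1}$}{W(d,1)}}

A vorticity in $W^{d,1}(\R^d)$ has a Lipschitz velocity. Cozzi and Harrison \cite{CH} propagated this regularity for a short time in the plane. Danchin and Jeong \cite{DJ} did so for all time, both in the plane and for three-dimensional axisymmetric flows without swirl. They left two questions open: is \eqref{eq:V3} well-posed in $W^{3,1}(\R^3)$ without symmetry, and is \eqref{eq:euler} well-posed for velocities in $W^{d+1,1}(\R^d)$?

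Ban, Guo and Zhang \cite{BGZ} answered the second question negatively for $d=2$. Among other things, they found a dense $G_\delta$ set of data whose velocity is not in $W^{3,1}(\R^2)$ at a residual set of times. Cozzi, Harrison and Radke \cite{CHR} adapted their method to the SQG equation. To our knowledge, both questions have remained open for $d\ge3$.

\subsection{Main results}

For an integer $k\ge d$, let $\cW^k$ be the Banach space of divergence-free $u\in L^2(\R^d)$ with $\Omega\in W^{k,1}$, normed by $\|\Omega\|_{W^{k,1}}$. Finite energy is no restriction here, and $\cW^k\hookrightarrow\cB$ (see Appendix \ref{s:lorentz}).

\begin{thm}\label{thm:loss}
Let $k\ge d\ge3$, and let $(Z,\cD)$ be one of the following pairs:
\begin{enumerate}
\item[(a)] $Z=\cW^k$ and $\cD u=\nabla^k\Omega$;
\item[(b)] $d=3$, $Z$ is the space of axisymmetric fields in $\cW^k$ (swirl is allowed), and $\cD u=\nabla^k\Omega$;
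\item[(c)] $Z$ is the space of divergence-free fields in $W^{k+1,1}(\R^d)$, and $\cD u=\nabla^{k+1}u$.
\end{enumerate}
For all $u_0$ in a dense $G_\delta$ subset of $Z$ and for \emph{every} $t\in I(u_0)\setminus\{0\}$, the distribution $\cD u(t)$ is not a finite measure on $\R^d$. If $d=3$, it is not a finite measure on any nonempty open set.

If $U$ is an open ball centered at the origin, the same holds in the closure $Z_U$ of $Z\cap C_c^\infty(U)$ in $Z$, the last assertion being restricted to open sets that meet $X_t(U)$.
\end{thm}

A solution with vorticity in $L^\infty(0,T;W^{k,1})$ is Lipschitz and has finite energy, so it coincides with the one given by (WP). Hence the data of Theorem \ref{thm:loss}(a),(b) admit no such solution, for any $T>0$. They can be taken compactly supported and arbitrarily small. They can also be taken axisymmetric and arbitrarily close to any datum covered by the three-dimensional theorem of \cite{DJ}. So that theorem does not survive the addition of an arbitrarily small swirl.

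Without swirl, it extends to higher dimensions and to all higher orders.

\begin{thm}\label{thm:axi}
Let $k\ge d\ge3$ and let $u_0\in\cW^k$ be axisymmetric without swirl. Then $u\in C(I(u_0);\cW^k)$, and
\begin{equation}\label{eq:main}
\|\nabla^k\Omega(t)\|_{L^1}\le\|\nabla^k\Omega_0\|_{L^1}\exp\Bigl(C\Bigl|\int_0^t\|\nabla u\|_{L^\infty}\,d\tau\Bigr|\Bigr),\qquad C=C(d,k).
\end{equation}
Within this symmetry class, the solution depends continuously on $u_0$ in $\cW^k$, locally uniformly in time. If $d\le6$, then $I(u_0)=\R$.
\end{thm}

The case $k=d=3$ is the global existence result of \cite{DJ}. We do not track growth rates.

Let us describe the proofs and their sources. High-frequency perturbations of a smooth flow evolve according to the amplitude system of Friedlander--Vishik \cite{FV} and Lifschitz--Hameiri \cite{LH}. Written in Lagrangian variables, this is a linear Hamiltonian system with a definite Hamiltonian. The definiteness implies that at no time $t\ne0$ are the top derivatives of the perturbation a pointwise linear function of the initial ones. An $L^1$ non-inequality in the spirit of Ornstein \cite{O} then gives norm inflation.

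The idea of using such a non-inequality for the Euler equations is due to \cite{BGZ}. Both \cite{BGZ} and \cite{CHR} apply the theorem of Bonami and Poornima \cite{BP} to a scalar multiplier at a fixed time. We use instead a single martingale which works for a whole interval of times, and this is what yields loss at every time. Its existence follows from an argument of Kirchheim and Kristensen \cite{KK} (see also \cite{KSW}), and we turn it into plane waves by Bourgain's transference method \cite{Bo,GMS}.

For Theorem \ref{thm:axi}, pointwise inequalities for equivariant fields remove the top-order singular integral. For global existence we treat separately the regions near to and far from the axis, as in \cite{SWZ}. Far from the axis we use the kinetic energy, as in \cite{LJ,SWZ}. Near the axis, \cite{SWZ} controls the vorticity divided by a positive power of $r$. That quantity need not be bounded for $W^{d,1}$ data, so we give an argument that only uses a modulus of continuity and a Lorentz norm. We conclude with a frequency decomposition of the data, following \cite{V,AHK}.

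\subsection{Further remarks and open problems}

We do not know whether Theorem \ref{thm:axi} is global for $d\ge7$. The proof does show that, in any dimension, the vorticity stays bounded on each cylinder $\{r\le R\}$ over bounded time intervals. We also do not know whether the loss in Theorem \ref{thm:loss} occurs on every open set when $d\ge4$.

\subsection*{Organization of the paper}
Theorem \ref{thm:loss} is proved in Section \ref{s:loss} and Theorem \ref{thm:axi} in Section \ref{s:axi}. The appendices contain the embeddings and the martingale that we need.

\section{The general case}\label{s:loss}

Set $N=k+1$ and $a\wedge b=a\otimes b-b\otimes a$, and let $P_\xi$ be the orthogonal projection onto $\xi^\perp$. Tensors carry their Euclidean norm. We have $\cD(ae^{\ii\xi\cdot x})=\ii^N\cD(\xi)a\,e^{\ii\xi\cdot x}$, where
\[
\cD(\xi)a=\xi^{\otimes k}\otimes(a\wedge\xi)\ \text{ in cases (a), (b)},\qquad \cD(\xi)a=\xi^{\otimes N}\otimes a\ \text{ in case (c)}.
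\]
Let $\Gamma=\R^d$ in cases (a) and (c), and let $\Gamma$ be the meridian plane $\{x_2=0\}$ in case (b).

Until Section \ref{ss:baire}, we fix a smooth datum $u_0\in Z$, its solution $u$, and a compact interval $J\subset I(u_0)\setminus\{0\}$. We denote by $\hat J$ the convex hull of $J\cup\{0\}$.

\subsection{High-frequency perturbations}

Let $F=F(t,x)=DX_t(x)$, and recall Cauchy's formula $F^T\Omega(t,X_t(x))F=\Omega_0(x)$. For $\xi\ne0$, set
\[
\zeta=F^{-T}\xi,\qquad Q=F^{-1}P_\zeta F^{-T},\qquad \Omega_\xi=P_\xi\Omega_0(x)P_\xi .
\]
The matrix $Q$ is symmetric, $Q\xi=0$, and
\begin{equation}\label{eq:Q}
c\cdot Qc=\operatorname{dist}(F^{-T}c,\R\zeta)^2\ge\|F\|^{-2}|c|^2\qquad\text{for }c\perp\xi .
\end{equation}
Define $\Phi=\Phi(t,x,\xi)$ by the linear ordinary differential equation
\begin{equation}\label{eq:Phi}
\partial_t\Phi=-\Omega_\xi Q\Phi,\qquad\Phi|_{t=0}=P_\xi ,
\end{equation}
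and put
\[
A=FQ\Phi=P_\zeta F^{-T}\Phi,\qquad q(t,x,\xi)=\cD(\zeta)A,\qquad p(\xi)=q(0,x,\xi)=\cD(\xi)P_\xi .
\]
These functions are smooth. Since $Q$, $\Phi$ and $A$ depend on $\xi$ only through the line $\R\xi$,
\begin{equation}\label{eq:hom}
q(t,x,s\xi)=s^Nq(t,x,\xi)\qquad\text{for all }s\in\R\setminus\{0\}.
\end{equation}
For $b\in\R^d$, the vector $a=Ab$ satisfies, with $M=Du(t,X_t(x))$,
\begin{equation}\label{eq:amp}
a\cdot\zeta=0\quad\text{and}\quad\partial_ta+Ma\in\R\zeta .
\end{equation}
Indeed, let $c=\Phi b$. Modulo $\R\xi$ we have $F^Ta\equiv c$. Differentiating and using $\partial_tF=MF$, we get
\[
F^T(\partial_ta+M^Ta)\equiv-\Omega_0Qc=-\Omega_0F^{-1}a=-F^T(M-M^T)a ,
\]
which is \eqref{eq:amp}.

\begin{lem}\label{l:wkb}
Let $(S_m,b_m)$ be a finite family, invariant under $(S,b)\mapsto(-S,\bar b)$. Assume that $b_m\in C_c^\infty(\R^d;\mathbb C^d)$, and that $S_m$ is real, smooth and without critical points near $\operatorname{supp}b_m$. Then there are real, smooth, divergence-free fields $w_0^\lambda$, supported in $\bigcup_m\operatorname{supp}b_m$, such that for large $\lambda$ the solution $u^\lambda$ with datum $u_0+w_0^\lambda$ exists on $\hat J$ and, for all $t\in\hat J$,
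\begin{gather}
\|w_0^\lambda\|_{W^{k,1}}+\|u^\lambda(t)-u(t)\|_{L^\infty}\le C\lambda^{-1},\label{eq:wkb1}\\
\Bigl\|(\cD u^\lambda-\cD u)(t,X_t(x))-\ii^N\sum_mq\bigl(t,x,\nabla S_m(x)\bigr)b_m(x)e^{\ii\lambda S_m(x)}\Bigr\|_{L^2_x}\le C\lambda^{-1}.\label{eq:wkb2}
\end{gather}
If all the $S_m$ and $b_m$ are axisymmetric, then so is $w_0^\lambda$.
\end{lem}

\begin{proof}
Define $\phi_m$ and $a_m$ by $\phi_m(t,X_t(x))=S_m(x)$ and $a_m(t,X_t(x))=A(t,x,\nabla S_m(x))b_m(x)$. Then $D_t\phi_m=0$ and $\nabla\phi_m\circ X_t=F^{-T}\nabla S_m$. By \eqref{eq:amp},
\[
a_m\cdot\nabla\phi_m=0\quad\text{and}\quad D_ta_m+a_m\cdot\nabla u=\mu_m\nabla\phi_m
\]
for some smooth compactly supported $\mu_m$. Set
\[
w=\lambda^{-N}\sum_m\dv\Bigl(\frac{a_m\wedge\nabla\phi_m}{\ii\lambda|\nabla\phi_m|^2}\,e^{\ii\lambda\phi_m}\Bigr)=\lambda^{-N}\sum_m(a_m+\lambda^{-1}a_m')e^{\ii\lambda\phi_m},
\]
where $a'_m$ is smooth, compactly supported and independent of $\lambda$. The field $w$ is real and divergence-free, and we take $w_0^\lambda=w(0)$. This formula commutes with rotations, which gives the last assertion.

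The term $\mu_m\nabla\phi_me^{\ii\lambda\phi_m}$ equals $\nabla(\mu_me^{\ii\lambda\phi_m}/\ii\lambda)$ up to a wave of amplitude $O(\lambda^{-1})$. Therefore $\tilde u=u+w$ satisfies $\partial_t\tilde u+\tilde u\cdot\nabla\tilde u+\nabla\tilde P=f$ for some $\tilde P$, with
\[
\|f\|_{H^s}\lesssim\lambda^{s-N-1}+\lambda^{s+1-2N}\lesssim\lambda^{s-N-1}\qquad(0\le s\le N).
\]
Moreover, $\|\tilde u\|_{W^{N,\infty}}\lesssim1$ and $\|\nabla^{N+1}\tilde u\|_{L^\infty}\lesssim\lambda$. The remainder $\varrho=u^\lambda-\tilde u$ is divergence-free, vanishes at $t=0$, and solves
\[
\partial_t\varrho+(\tilde u+\varrho)\cdot\nabla\varrho+\varrho\cdot\nabla\tilde u+\nabla\pi=-f .
\]
The $L^2$ energy estimate gives $\|\varrho\|_{L^2}\lesssim\lambda^{-N-1}$. Since $N>d/2+1$, the $H^N$ estimate gives
\[
\Bigl|\frac d{dt}\|\varrho\|_{H^N}\Bigr|\lesssim\|\varrho\|_{H^N}+\|\varrho\|_{H^N}^2+\lambda\|\varrho\|_{L^2}+\lambda^{-1}.
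\]
For large $\lambda$, a continuity argument and (WP) show that $u^\lambda$ exists on $\hat J$, with $\|\varrho\|_{H^N}\lesssim\lambda^{-1}$. Now \eqref{eq:wkb1} is clear. To get \eqref{eq:wkb2}, note that every term of $\cD w$ is $O(\lambda^{-1})$, except those in which all $N$ derivatives fall on the exponential in $\lambda^{-N}a_me^{\ii\lambda\phi_m}$.
\end{proof}

\subsection{Nonlocality of the symbol at every time}

\begin{lem}\label{l:nonlocal}
There is $\sigma>0$, depending on $u$ and $J$, with the following property. Suppose that $x\in\R^d$ and a unit vector $\xi_*\in\Gamma$ satisfy
\begin{equation}\label{eq:small}
0<|\Omega_{\xi_*}(x)|\le\sigma .
\end{equation}
Then for every $t\in J$ there exist $\xi_1,\dots,\xi_n\in\Gamma\setminus\{0\}$ and $b_1,\dots,b_n\in\R^d$ such that
\begin{equation}\label{eq:rel}
\sum_ip(\xi_i)b_i=0\quad\text{and}\quad\sum_iq(t,x,\xi_i)b_i\ne0 .
\end{equation}
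\end{lem}

\begin{proof}
Write $\Omega_*=\Omega_{\xi_*}(x)$, $\Phi_*=\Phi(t,x,\xi_*)$ and $\bar Q=\int_0^tQ(\tau,x,\xi_*)\,d\tau$. By \eqref{eq:Q}, the matrix $(\operatorname{sgn}t)\bar Q$ is positive definite on $\xi_*^\perp$. By \eqref{eq:Phi},
\[
\Phi_*=P_{\xi_*}-\Omega_*\bar Q+O(|\Omega_*|^2).
\]
Both statements are uniform in $x$, $\xi_*$ and $t\in J$. Hence, if $\sigma$ is small,
\[
\tr(\Omega_*\Phi_*)=\tr(\Omega_*\bar Q\Omega_*^T)+O(|\Omega_*|^3)\ne0 .
\]
As $\Omega_*$ is skew-symmetric, \emph{$\Phi_*$ is not symmetric}. In particular, there are orthonormal vectors $e,e'\in\xi_*^\perp$ with
\begin{equation}\label{eq:offdiag}
e'\cdot\Phi_*e\ne0 .
\end{equation}
In case (b) we can take $e\in\Gamma$. Indeed, when $d=3$ we have
\begin{equation}\label{eq:3d}
\Omega_*h=s\,\xi_*\times h,\qquad s=\omega_0(x)\cdot\xi_* .
\end{equation}
So any unit $e\perp\xi_*$, with $e'=\xi_*\times e$, gives $e'\cdot\Phi_*e=-s\,e\cdot\bar Qe+O(s^2)\ne0$.

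Suppose that \eqref{eq:rel} never holds at $(t,x)$. Then there is a linear map $L$ with $q(t,x,\xi)=Lp(\xi)$ for all $\xi\in\Gamma\setminus\{0\}$. We shall use the following fact. If $\Pi$ is a subspace of dimension at least two, and $\xi^{\otimes j}\otimes g(\xi)$ is polynomial on $\Pi\setminus\{0\}$, then so is $g$. This holds because the $j$-th powers of two independent linear forms are coprime.

\emph{Cases (a) and (b).} Let $\Pi=\operatorname{span}(\xi_*,e)\subset\Gamma$ and $E=e\wedge\xi_*$. For $\xi\in\Pi\setminus\{0\}$, set $b(\xi)=E\xi/|\xi|^2$ and $c(\xi)=\Phi(t,x,\xi)b(\xi)$. Then $p(\xi)b(\xi)=\xi^{\otimes k}\otimes E$ is polynomial on $\Pi$. Hence so is
\[
q(t,x,\xi)b(\xi)=(F^{-T})^{\otimes(k+2)}\bigl(\xi^{\otimes k}\otimes(c\wedge\xi)\bigr).
\]
Remove the invertible constant factor and contract with $e'$, which is orthogonal to $\Pi$. We find that $(e'\cdot c)\,\xi^{\otimes(k+1)}$ is polynomial, and therefore so is $e'\cdot c$. But $e'\cdot c$ is homogeneous of degree $-1$, so it vanishes. At $\xi=\xi_*$ this contradicts \eqref{eq:offdiag}.

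\emph{Case (c).} Let $e$ now be any unit vector in $\xi_*^\perp$, and let $E=e\wedge\xi_*$. The function $p(\xi)E\xi=\xi^{\otimes N}\otimes E\xi$ is polynomial on $\R^d$. Hence so is $q(t,x,\xi)E\xi=\zeta^{\otimes N}\otimes FQ\Phi E\xi$. It follows that $Q\Phi E\xi=E'\xi$ for a constant matrix $E'$. This matrix is skew-symmetric, because $Q$ takes values in $\xi^\perp$, and it vanishes on $\ker E$. So it is a multiple of $E$. Taking $\xi=\xi_*$, we see that every $e\in\xi_*^\perp$ is an eigenvector of $Q\Phi_*$. Thus, on $\xi_*^\perp$, the map $\Phi_*$ is a multiple of $Q^{-1}$. It is then symmetric, a contradiction.
\end{proof}

\subsection{Norm inflation on an interval of times}

\begin{prop}\label{p:inflation}
Let $B$ be an open set, invariant under rotations about the axis in case (b). Assume that \eqref{eq:small} holds at some $x_0\in B\cap\Gamma$, which in case (b) has positive first coordinate. For every $\varepsilon>0$ there is $w_0\in Z\cap C_c^\infty(B)$, with $\|w_0\|_Z\le\varepsilon$, such that the solution $u^\sharp$ with datum $u_0+w_0$ exists on $\hat J$ and satisfies
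\[
\|\cD u^\sharp(t)\|_{L^1(X^\sharp_t(B))}\ge\varepsilon^{-1}\qquad\text{for all }t\in J,
\]
where $X_t^\sharp$ is the flow of $u^\sharp$.
\end{prop}

\begin{proof}
In cases (a) and (c), let $d\mu$ be the Lebesgue measure. In case (b), let $d\mu=2\pi y_1\,dy$ on the half-plane $\Gamma\cap\{y_1>0\}$.

\emph{Step 1: finitely many relations.} By Lemma \ref{l:nonlocal}, continuity and compactness, we can cover $J$ by compact intervals $J_1,\dots,J_{l_0}\subset J$ and find $c_0>0$ and a bounded neighborhood $O\Subset B$ of $x_0$ in $\Gamma$ (away from the axis in case (b)) with the following property. For each $l$ there is a family $(\xi_i,b_i)_{1\le i\le n}$, depending on $l$, such that
\begin{equation}\label{eq:rel2}
\sum_ip(\xi_i)b_i=0,\qquad\Bigl|\sum_iq(t,y,\xi_i)b_i\Bigr|\ge c_0\quad\text{on }J_l\times O .
\end{equation}
Choose nonnegative functions $\chi_l\in C_c^\infty(O)$ with disjoint supports and $\int\chi_l\,d\mu=1$. These objects do not depend on the parameter $\delta\in(0,1)$ introduced next, and neither do the constants $C$ below.

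\emph{Step 2: the profile.} Fix $l$ and $\delta$. Let $Y=\sum_{j\le\ell}h_je_{\nu(j)}:\T^\ell\to\R^n$ be given by Lemma \ref{l:mart}. For $\Lambda>1$ and $m\in\mathbb Z^\ell$, set
\[
\eta_m=\sum_jm_j\Lambda^j\xi_{\nu(j)}\in\Gamma .
\]
Outside a countable set of values of $\Lambda$, which we exclude, $\eta_m\ne0$ for all $m\ne0$. If $m$ is in the spectrum of $h_j$, then $m_j$ is its last nonzero entry. So these spectra are disjoint, and for such $m$ we may define
\[
\beta_m=\hat h_j(m)\,(\ii m_j\Lambda^j)^{-N}b_{\nu(j)} .
\]
Note that $\beta_{-m}=\bar\beta_m$, and that $\eta_m/(m_j\Lambda^j)\to\xi_{\nu(j)}$ as $\Lambda\to\infty$. Consider the finite sum
\[
G_l(t,y,\theta)=\ii^N\sum_mq(t,y,\eta_m)\beta_me^{\ii m\cdot\theta}.
\]
By \eqref{eq:hom}, as $\Lambda\to\infty$ it converges uniformly on $\hat J\times O\times\T^\ell$ to
\[
\sum_iY_i\,q(t,y,\xi_i)b_i=Y_1\sum_iq(t,y,\xi_i)b_i+\sum_i(Y_i-Y_1)\,q(t,y,\xi_i)b_i .
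\]
We use \eqref{eq:rel2} and Lemma \ref{l:mart}, and fix $\Lambda$ so large that, for all $y\in O$,
\begin{equation}\label{eq:G}
\int_{\T^\ell}|G_l(0,y,\theta)|\,d\theta\le C\delta,\qquad\int_{\T^\ell}|G_l(t,y,\theta)|\,d\theta\ge\frac{c_0}\delta-C\delta\quad(t\in J_l).
\end{equation}

\emph{Step 3: the perturbation.} In cases (a) and (c), take the phases $S_m(y)=\eta_m\cdot y$ and the amplitudes $\chi_l(y)\beta_m$. In case (b), use these formulas on the half-plane and extend them by axisymmetry: for a rotation $R$ about the axis, the phase at $Ry$ is $\eta_m\cdot y$ and the amplitude is $\chi_l(y)R\beta_m$. Then $\nabla S_m(Ry)=R\eta_m$.

Apply Lemma \ref{l:wkb} to the union of these families over all $l$. Let $K_l\subset B$ be the support of $\chi_l$, rotated about the axis in case (b). The sets $K_l$ are disjoint. The sum in \eqref{eq:wkb2} vanishes outside their union, and its $L^1(K_l)$ norm is
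\[
\int\chi_l(y)\,\bigl|G_l(t,y,\lambda\vartheta(y))\bigr|\,d\mu(y),\qquad\vartheta(y)=\bigl(\Lambda^j\xi_{\nu(j)}\cdot y\bigr)_{1\le j\le\ell}.
\]
In case (b), this uses the equivariance of $q$ under rotations. As $\lambda\to\infty$, the integral tends to $\iint\chi_l|G_l|\,d\theta\,d\mu$, uniformly in $t\in\hat J$. To see this, approximate $|G_l|$ uniformly by a trigonometric polynomial in $\theta$ with continuous coefficients, and apply the Riemann--Lebesgue lemma, recalling that $m\cdot\vartheta(y)=\eta_m\cdot y$ with $\eta_m\ne0$ for $m\ne0$.

Combining this with \eqref{eq:wkb1}, \eqref{eq:wkb2} and \eqref{eq:G}, we obtain, for large $\lambda$,
\[
\|w_0^\lambda\|_Z\lesssim\|w_0^\lambda\|_{W^{k,1}}+\|\cD w_0^\lambda\|_{L^1}\le C\delta,\qquad
\|\cD u^\lambda(t)\|_{L^1(X_t(K_l))}\ge\frac{c_0}\delta-C\quad(t\in J_l).
\]
In the second bound we used that $\cD u$ is bounded and that $X_t$ preserves volume. By \eqref{eq:wkb1}, the flow of $u^\lambda$ and its inverse converge uniformly to those of $u$. So $X_t(K_l)$ is contained in the image of $B$ under the flow of $u^\lambda$ when $\lambda$ is large. It remains to choose $\delta$ small, and then $\lambda$ large.
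\end{proof}

\subsection{Proof of Theorem \ref{thm:loss}}\label{ss:baire}

We treat both statements at once by allowing $U=\R^d$, in which case $Z_U$ means $Z$. Smooth data are dense in $Z_U$, by radial mollification or by definition. For an open set $O$, let
\[
|f|(O)=\sup\{\langle f,\varphi\rangle:\varphi\in C_c^\infty(O),\ |\varphi|\le1\}\in[0,\infty].
\]
We introduce a countable family $\mathcal F$ of open sets. If $d\ge4$, then $\mathcal F=\{U\}$. If $d=3$, in cases (a) and (c), $\mathcal F$ consists of the balls in $U$ with rational center and radius. In case (b), it consists of the solid tori in $U$ obtained by rotating such discs of the half-plane $\Gamma\cap\{y_1>0\}$.

Let $J\not\ni0$ be a compact interval with rational endpoints, let $B\in\mathcal F$, and let $n\in\mathbb N$. The set $\mathcal O_J=\{u_0\in Z_U:J\subset I(u_0)\}$ is open by (WP). We claim that
\[
\mathcal C_{J,B,n}=\{u_0\in\mathcal O_J:\ |\cD u(t)|(X_t(B))\le n\text{ for some }t\in J\}
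\]
is nowhere dense. It suffices to show that it is closed in $\mathcal O_J$ and has empty interior.

\emph{Closedness.} Let $u_0^j\to u_0$ in $\mathcal O_J$ and $t_j\to t$ in $J$. By (WP), $\cD u^j(t_j)\to\cD u(t)$ as distributions, and the inverse flows converge uniformly. So each $\varphi\in C_c^\infty(X_t(B))$ is supported in $X^j_{t_j}(B)$ for large $j$. The bound by $n$ therefore passes to the limit.

\emph{Empty interior.} Any nonempty open subset of $\mathcal O_J$ contains a smooth datum $u_0$, compactly supported in $U$ if $U$ is a ball. After adding a small test field, we may assume that $\Omega_0\not\equiv0$ in $B$. In case (b), after adding a small swirl, we may assume that the meridian part of $\omega_0$ does not vanish identically in $B$. Let $\sigma$ be given by Lemma \ref{l:nonlocal}. We check that \eqref{eq:small} holds at a point of $B$.

If $d=3$, choose $x_0\in B\cap\Gamma$ (with positive first coordinate in case (b)) such that $\omega_0(x_0)$ is not orthogonal to $\Gamma$. As $\xi_*$ runs over the unit vectors of $\Gamma$, the number $\omega_0(x_0)\cdot\xi_*$ takes all sufficiently small values. So \eqref{eq:small} follows from \eqref{eq:3d}.

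If $d\ge4$, then $\Omega_0$ is continuous and tends to zero at infinity, or near $\partial U$. So there is $x_0\in U$ with $0<|\Omega_0(x_0)|\le\sigma$. Pick $e,e'$ with $e'\cdot\Omega_0(x_0)e\ne0$, and a unit vector $\xi_*$ orthogonal to both. Then \eqref{eq:small} holds.

In either case, Proposition \ref{p:inflation} gives data arbitrarily close to $u_0$ that are not in $\mathcal C_{J,B,n}$. This proves the claim.

By Baire's theorem, a dense $G_\delta$ subset of $Z_U$ avoids all the sets $\mathcal C_{J,B,n}$. For $u_0$ in it, $|\cD u(t)|(X_t(B))=\infty$ for all $t\in I(u_0)\setminus\{0\}$ and all $B\in\mathcal F$. Finally, let $d=3$ and let $O$ be an open set meeting $X_t(U)$. In cases (a) and (c), $O$ contains some $X_t(B)$. In case (b), finitely many rotated copies of $O$ cover some $X_t(B)$, and $u(t)$ is axisymmetric. In all cases $|\cD u(t)|(O)=\infty$. \qed

\section{The axisymmetric case with no swirl}\label{s:axi}

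By reversibility we consider only $t\ge0$. The symmetry is preserved, by uniqueness. The first $d-1$ components of $u$ form the vector $u'=vx'$, where $v=u^r/r$. The vorticity is determined by
\[
W=(\Omega_{id})_{i<d}=(\partial_zu^r-\partial_ru^z)\,x'/r ,
\]
and $|\nabla^j\Omega|=\sqrt2\,|\nabla^jW|$. The vorticity equation reads
\begin{equation}\label{eq:W}
D_tW=(d-2)\,vW .
\end{equation}
Since $D_tr=vr$, the function $\alpha=|W|/r^{d-2}$ is transported by the flow.

The next lemma applies to both $u'$ and $W$.

\begin{lem}\label{l:point}
Let $f=gx'$ be a smooth field, where $g$ depends only on $(r,z)$. Then $g$ is smooth and, for all $j\ge0$,
\[
|\nabla^jg|\le C|\nabla^{j+1}f|\quad\text{and}\quad r|\nabla^jg|\le C|\nabla^jf|\qquad\text{pointwise}.
\]
\end{lem}

\begin{proof}
The function $g=f_1/x_1$ is smooth because $f_1$ vanishes on $\{x_1=0\}$. By rotation invariance, we may work at a point where $x'=(r,0,\dots,0)$. There,
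\[
\partial_2\partial^\beta f_2=(\beta_2+1)\partial^\beta g\quad\text{and}\quad\partial^\beta f_1=r\partial^\beta g+\beta_1\partial^{\beta-e_1}g .
\]
The first identity gives the first inequality. The second identity then gives the second one.
\end{proof}

\subsection{Propagation of the \texorpdfstring{$W^{k,1}$}{W(k,1)} regularity}

Assume first that $u_0\in\cW^k$ is smooth, and set $\Theta=\nabla^kW$. Differentiating \eqref{eq:W} gives
\begin{equation}\label{eq:Theta}
D_t\Theta=\mathcal A\Theta+\mathcal N(u,W).
\end{equation}
Here $\mathcal A$ is a matrix depending linearly on $(\nabla u,v)$. The bilinear term $\mathcal N$ collects the products $\nabla^{j+1}u\,\nabla^{k-j}W$ and $\nabla^jv\,\nabla^{k-j}W$ for $1\le j\le k-1$, together with $W\nabla^kv$. By Lemma \ref{l:point}, we have $|\nabla^jv|\lesssim|\nabla^{j+1}u|$ and
\[
|W|\,|\nabla^kv|=\frac{|W|}r\,r|\nabla^kv|\lesssim|\nabla W|\,|\nabla^ku| .
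\]
Thus $\nabla^{k+1}u$ never appears. By H\"older's inequality,
\begin{equation}\label{eq:N}
\|\mathcal N(u,W)\|_{L^1}\lesssim\sum_{j=1}^{k-1}\|\nabla^{j+1}u\|_{L^{k/j}}\|\nabla^{k-j}W\|_{L^{k/(k-j)}} .
\end{equation}
This holds for any smooth pair $(u,W)$ with the above symmetry, whether or not $W$ is the vorticity of $u$. When it is, the Calder\'on--Zygmund and Gagliardo--Nirenberg \cite{N} inequalities give, for $1\le j\le k-1$,
\begin{equation}\label{eq:GN}
\|\nabla^{j+1}u\|_{L^{k/j}}\lesssim\|\nabla^jW\|_{L^{k/j}}\lesssim\|W\|_{L^\infty}^{1-j/k}\|\nabla^kW\|_{L^1}^{j/k}.
\end{equation}
As $\mathcal N$ is bounded by products of two $L^2$ functions, \eqref{eq:Theta} shows that $\Theta$ is continuous in time with values in $L^1$. Then \eqref{eq:N} and \eqref{eq:GN} give $\|\mathcal N\|_{L^1}\lesssim\|\nabla u\|_{L^\infty}\|\Theta\|_{L^1}$, and \eqref{eq:main} follows from Gr\"onwall's lemma.

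Now let $u_0\in\cW^k$ be any datum without swirl, and let $J=[0,T]\subset I(u_0)$. Take any sequence of smooth data without swirl such that $u_0^n\to u_0$ in $\cW^k$. By (WP), $\nabla u^n$, $v^n$, $W^n$, the flows $X^n$ and their inverses all converge uniformly on $J\times\R^d$. By \eqref{eq:main}, $\Theta^n$ is bounded in $C(J;L^1)$.

Apply \eqref{eq:GN} to the differences $u^n-u^{n'}$, and use \eqref{eq:N} and bilinearity. We find that $\mathcal N^n=\mathcal N(u^n,W^n)$ converges in $C(J;L^1)$. Composition with uniformly convergent measure-preserving maps preserves this convergence, as one sees by approximating the limit by continuous compactly supported functions. Also, $\mathcal A^n\circ X^n$ converges uniformly, since the limit of $\mathcal A^n$ is uniformly continuous. The linear equation
\[
\partial_t(\Theta^n\circ X^n)=(\mathcal A^n\circ X^n)(\Theta^n\circ X^n)+\mathcal N^n\circ X^n
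\]
then shows that $\Theta^n\circ X^n$ converges in $C(J;L^1)$, and hence so does $\Theta^n$. The same argument, applied to \eqref{eq:W}, shows that $W^n$ converges in $C(J;L^1)$.

Therefore $u^n\to u$ in $C(J;\cW^k)$, and \eqref{eq:main} holds for $u$. Since the smooth approximating sequence was arbitrary, a diagonal argument gives continuous dependence.

\subsection{Bounding \texorpdfstring{$u^r/r$}{ur/r}}

Fix $T>0$. In this subsection and the next, $u$ is the smooth solution generated by a radial mollification of the given datum, and $t\in[0,T]$ lies in its lifespan. Constants $C_T$ depend on $T$ and on the given datum, but not on the mollification parameter.

There are $H$ and $H'$, independent of that parameter, such that
\[
\|W_0\|_{L^\infty}\le H\quad\text{and}\quad\|\alpha(t)\|_{L^{\frac d{d-2},1}}=\|\alpha_0\|_{L^{\frac d{d-2},1}}\le H';
\]
see Lemma \ref{l:hardy}. Moreover, the mollified vorticities vanish on the axis and have a common modulus of continuity.

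\subsubsection*{A pointwise bound}
We claim that
\begin{equation}\label{eq:v}
|v(t,x)|\le C_1\Bigl(H'+\sup_{|y'|\le2r}|W(t,y)|\Bigr),\qquad r=|x'|,\quad C_1=C_1(d).
\end{equation}
Write $u=K*W$, where $K$ is a combination of first derivatives of the Newtonian potential. Let $\bar x=(0,z)$. Since $u'(\bar x)=0$,
\[
r|v(x)|\le\int|K(x-y)-K(\bar x-y)|\,|W(y)|\,dy .
\]
The region $|y-\bar x|\le2r$ contributes at most $Cr\sup_{|y'|\le2r}|W|$. Outside it, the difference of the kernels is at most $Cr|y-\bar x|^{-d}$, while $|W(y)|\le|y-\bar x|^{d-2}\alpha(y)$. So this region contributes at most $Cr\int\alpha(y)|y-\bar x|^{-2}dy\le CrH'$, because $|y|^{-2}\in L^{d/2,\infty}$. This proves \eqref{eq:v}.

\subsubsection*{Near the axis}
Set $A_0=C_1(H'+2^{d-2}H+1)$ and $\kappa=e^{2A_0T}$. Choose $\rho>0$, independent of the mollification, such that $|W_0|\le(2\kappa)^{2-d}$ on $\{r\le\rho\}$. We claim that
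\begin{equation}\label{eq:near}
|v(t,x)|\le A_0\qquad\text{for }r\le\rho .
\end{equation}
This holds at $t=0$ by \eqref{eq:v}. By continuity, it suffices to prove it at time $t$ under the assumption that $|v|\le2A_0$ on $[0,t]\times\{r\le\rho\}$.

Let $r(\tau)$ be the distance of a particle to the axis. The assumption makes $\log\min(r(\tau),\rho)$ Lipschitz with constant $2A_0$, whence
\begin{equation}\label{eq:r}
r(0)\ge\kappa^{-1}\min(r(t),\rho).
\end{equation}
Along the trajectory, $|W(t)|=(r(t)/r(0))^{d-2}|W_0|$. Suppose that $r(t)\le2\rho$. If $r(0)\ge\rho$, then $|W(t)|\le2^{d-2}H$. If $r(0)<\rho$, then $r(t)/r(0)\le2\kappa$ by \eqref{eq:r}, and so $|W(t)|\le1$. Thus $|W(t)|\le2^{d-2}H+1$ on $\{r\le2\rho\}$, and \eqref{eq:v} gives \eqref{eq:near}.

\subsubsection*{Away from the axis}
We now know that \eqref{eq:r} always holds. It implies that $|W(t)|\le C_Tr^{d-2}$ on $\{r\ge\rho/2\}$.

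Let $r=|x'|\ge\rho$ and $0<\ell\le r/2$. Let $\varphi_\ell$ be a standard radial mollifier supported in $B(0,\ell)$. By the mean value property, $K-\varphi_\ell*K$ is supported in the closure of that ball, and by scaling its $L^1$ norm is $C\ell$. Hence
\[
|u(x)|\lesssim\ell\,\|W\|_{L^\infty(B(x,\ell))}+\ell^{-d/2}\|u\|_{L^2(B(x,\ell))}.
\]
There are at least $c(r/\ell)^{d-2}$ disjoint rotated copies of $B(x,\ell)$. By symmetry and conservation of energy,
\[
|u(t,x)|\le C_T\bigl(\ell\,r^{d-2}+\ell^{-1}r^{-(d-2)/2}\bigr).
\]
The choice $\ell=\frac\rho2(\rho/r)^{3(d-2)/4}$ gives $|v(t,x)|\le C_Tr^{(d-6)/4}$ for $r\ge\rho$. Together with \eqref{eq:near}, this yields
\begin{equation}\label{eq:vbound}
\|v(t)\|_{L^\infty}\le C_T\qquad\text{if }d\le6 .
\end{equation}

\subsection{Global existence}

Let $d\le6$ and $V(t)=\int_0^t\|\nabla u\|_{L^\infty}\,d\tau$. Let $\dot\Delta_j$ be radial Littlewood--Paley projections, and set $c_j=2^{jd/2}\|\dot\Delta_jW_0\|_{L^2}$. Then $\sum_jc_j\lesssim\|u_0\|_{\cB}$. We decompose $W=\sum_{j\in\mathbb Z}W_j$, where $W_j$ solves the linear equation \eqref{eq:W} with datum $\dot\Delta_jW_0$. By \eqref{eq:vbound} and Bernstein's inequality,
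\[
\|W_j(t)\|_{L^2}\le C_Tc_j2^{-jd/2},\qquad\|W_j(t)\|_{L^\infty}\le C_Tc_j .
\]
Each $W_j$ has the form required in Lemma \ref{l:point}, so $|W_j||\nabla v|\lesssim|\nabla W_j||\nabla u|$. Consequently $|D_t\nabla W_j|\lesssim|\nabla u||\nabla W_j|$, and
\[
\|\nabla W_j(t)\|_{L^\infty}\lesssim c_j2^je^{CV(t)} .
\]
These three bounds give
\[
\|\dot\Delta_l\nabla^2\Delta^{-1}W_j(t)\|_{L^\infty}\le C_Tc_j\min\bigl(2^{(l-j)d/2},\,1,\,2^{j-l}e^{CV(t)}\bigr).
\]
Summing over $l$ and then over $j$, we get $\|\nabla u(t)\|_{L^\infty}\le C_T(1+V(t))$. By Gr\"onwall's lemma, $V(t)\le C_T$.

This bound is uniform in the mollification. By the continuous dependence in (WP), it holds for the original solution on $[0,T]\cap I(u_0)$. The continuation criterion then gives $T\in I(u_0)$. As $T$ is arbitrary, Theorem \ref{thm:axi} is proved. \qed

\appendix

\section{Lorentz and Besov spaces}\label{s:lorentz}

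We use the classical embeddings
\[
W^{1,1}(\R^d)\hookrightarrow L^{\frac d{d-1},1},\qquad L^{p,1}\hookrightarrow\dot B^{\frac ds-\frac dp}_{s,1}\quad(1<p<s\le\infty),
\]
for which see \cite[Appendix A]{DJ}. Since $d/(d-1)<2$, they give $W^{d,1}\hookrightarrow\dot B^{d/2}_{2,1}$. Moreover, $W^{d,1}\subset L^1\cap L^\infty$, and $\|u\|_{L^2}\lesssim\|\Omega\|_{L^{2d/(d+2)}}$ by the Hardy--Littlewood--Sobolev inequality. Hence vorticities in $W^{d,1}$ have finite energy, and $\cW^k\hookrightarrow\cB$.

\begin{lem}\label{l:hardy}
Let $W=gx'$, where $g$ depends only on $(r,z)$, and assume that $W$ and all its derivatives are in $L^1(\R^d)$. Then
\[
\|r^{2-d}W\|_{L^{\frac d{d-2},1}}\lesssim\|\nabla^dW\|_{L^1}.
\]
\end{lem}

\begin{proof}
Let $p=d/(d-2)$. By Lemma \ref{l:point}, the first embedding above, and the Sobolev inequality in Lorentz spaces,
\[
\|\nabla^{d-3}g\|_{L^{p,1}}\lesssim\|\nabla^{d-2}W\|_{L^{p,1}}\lesssim\|\nabla^{d-1}W\|_{L^{\frac d{d-1},1}}\lesssim\|\nabla^dW\|_{L^1}.
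\]
Since $r^{2-d}|W|=r^{3-d}|g|$, this settles the case $d=3$. If $d\ge4$, then $|g|\lesssim\mathcal I|\nabla^{d-3}g|$, where $\mathcal I$ is the Riesz potential of order $d-3$ in the variable $x'\in\R^{d-1}$. By the Stein--Weiss inequality \cite{SW}, the operator $r^{3-d}\mathcal I$ is bounded on $L^s(\R^{d-1})$, hence on $L^s(\R^d)$, for $1<s<\frac{d-1}{d-3}$. The exponent $p$ lies in this open range. By real interpolation, the operator is bounded on $L^{p,1}(\R^d)$.
\end{proof}

\section{A martingale with large diagonal part}

The torus $\T^\ell$ carries its normalized measure, and $(e_i)$ is the canonical basis of $\R^n$. The convexity argument below is a special case of the one in \cite{KK}.

\begin{lem}\label{l:mart}
Let $n\ge1$ and $\delta>0$. There exist $\ell\in\mathbb N$, indices $\nu(1),\dots,\nu(\ell)\in\{1,\dots,n\}$, and real trigonometric polynomials $h_j(\theta_1,\dots,\theta_j)$ with $\int h_j\,d\theta_j=0$, such that $Y=\sum_{j\le\ell}h_je_{\nu(j)}$ satisfies
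\[
\int_{\T^\ell}|Y_1|\ge\delta^{-1}\quad\text{and}\quad\sum_{i=1}^n\int_{\T^\ell}|Y_i-Y_1|\le\delta .
\]
\end{lem}

\begin{proof}
Let $\mathcal M$ be the set of all $Y$ of this form, with $\ell$ arbitrary and with the $h_j$ merely bounded and measurable. Set
\[
\Psi(y)=\delta^{-2}\sum_i|y_i-y_1|-|y_1| .
\]
It suffices to find $Y\in\mathcal M$ with $\int\Psi(Y)<0$. Indeed, we may then replace each $h_j$ by a Fej\'er mean, and rescale so that $\int|Y_1|=\delta^{-1}$.

Suppose there is no such $Y$, and set $f(y)=\inf_{Y\in\mathcal M}\int\Psi(y+Y)$. Then $f(0)=0$. Since $\Psi$ is Lipschitz and positively $1$-homogeneous, $f$ is finite and has the same two properties. Also $f\le\Psi$.

Given $Y^\pm\in\mathcal M$, write them in two disjoint groups of variables placed after $\theta_1$. With $\epsilon=\operatorname{sgn}\sin\theta_1$, the function
\[
s\epsilon e_i+\mathbf 1_{\epsilon=1}Y^++\mathbf 1_{\epsilon=-1}Y^-
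\]
belongs to $\mathcal M$. Hence $2f(y)\le f(y+se_i)+f(y-se_i)$, so $f$ is convex in each variable separately.

Every Lipschitz, positively $1$-homogeneous, separately convex function $f$ on $\R^n$ has a linear minorant. We prove this by induction on $n$, the case $n=0$ being trivial. For $y'\in\R^{n-1}$, the function $s\mapsto f(y',s)-sf(e_n)$ is convex on $\R$ and bounded on $[0,\infty)$. It is therefore nonincreasing, with a finite limit $g(y')$ at $+\infty$. The function $g$ inherits the three properties of $f$, and $f(y',s)\ge g(y')+sf(e_n)$. This completes the induction.

In particular, for $y=(1,\dots,1)$ we obtain $0\le f(y)+f(-y)\le\Psi(y)+\Psi(-y)=-2$, a contradiction.
\end{proof}

\end{document}
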